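\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cf}{\mathcal F}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\HCF}{\operatorname{HC}_{\cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}

\title{Weights that preserve hypercyclic vectors}
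\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the complex sequences $(\lambda_n)_n$ such that the weighted orbit $(\lambda_nT^nx)_n$ is dense whenever $x$ is hypercyclic for an operator $T$ on a complex F-space.
They are the sequences that preserve the density of an explicit family of recursively defined sequences in $\ell^2$, and they automatically preserve $\cf$-hypercyclicity for every Furstenberg family $\cf$ with the cut--shift--and--paste property.
This replaces the distality criterion of Li, Ruan and Yang by a necessary and sufficient one.
For coordinates of hypercyclic vectors of $T\oplus T$ we give a purely combinatorial characterization, which for uniformly recurrent weights covers all weakly mixing operators.
We also show that distality can be weakened to point-distality but not to minimality, classify the automatic weights that preserve hypercyclicity, and prove that no Borel criterion exists.
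\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a nonzero complex F-space, and an \emph{operator} on $X$ is a continuous linear self-map.
Given an operator $T$, a complex sequence $\bs\lambda=(\lambda_n)_{n\geq0}$, a vector $x$ and a set $U\subset X$, we write
\[
N_T(x,U)=\{n\in\N_0\colon T^nx\in U\},\qquad
N_T^{\bs\lambda}(x,U)=\{n\in\N_0\colon \lambda_nT^nx\in U\}.
\]
For a Furstenberg family $\cf$, let $\HCF(T)$ be the set of vectors $x$ with $N_T(x,U)\in\cf$ for all nonempty open $U$, and define $\HCF^{\bs\lambda}(T)$ in the same way from $N_T^{\bs\lambda}$.
We drop the subscript when $\cf$ consists of the infinite sets.
Thus $\HC(T)$ is the set of hypercyclic vectors, and $\HC^{\bs\lambda}(T)$ is the set of vectors with dense weighted orbit.
We call $\bs\lambda$ \emph{preserving} if $\HC(T)\subset\HC^{\bs\lambda}(T)$ for all operators on all complex F-spaces.

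Le\'on-Saavedra and M\"uller \cite{LM04} proved that unimodular geometric sequences are preserving.
Bayart and Costakis \cite{BC14} did the same for polynomial phases, and asked which unimodular sequences leave the hypercyclic vectors unchanged.
The strongest results known to us are due to Li, Ruan and Yang.
In their statement, $B$ is the backward shift, $\Omega_{\bs\lambda}$ is the $\omega$-limit set of $\bs\lambda$ under $B$, and CuSP is the cut--shift--and--paste property recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorems 1 and 2]{LRY26}}]\label{thm:LRY}
Let $\bs\lambda$ be a complex sequence.
\begin{enumerate}
\item The inclusion $\HC^{\bs\lambda}(T)\subset\HC(T)$ holds for all operators if and only if the nonzero terms of $\bs\lambda$ lie in a compact subset of $\C\setminus\{0\}$.
In that case $\HCF^{\bs\lambda}(T)\subset\HCF(T)$ for all operators and all CuSP families.
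\item If $\bs\lambda$ is bounded, $(\Omega_{\bs\lambda},B)$ is distal and $\bs0\notin\Omega_{\bs\lambda}$, then $\HCF(T)\subset\HCF^{\bs\lambda}(T)$ for all operators and all CuSP families.
\end{enumerate}
\end{theorem}

The hypothesis in (2) is only sufficient.
The same authors have since solved the analogous problem for recurrent vectors \cite{LRY26b}.
For hypercyclic vectors, the following part of \cite[Question 1.3]{LRY26} remained open.

\begin{question}\label{q:main}
Which complex sequences are preserving, and which satisfy the conclusion of Theorem~\ref{thm:LRY}(2)?
\end{question}

Our first result answers both parts.
Fix once and for all a dense sequence $(a_k,b_k)_{k\geq1}$ in $\C^2$, and let $(e_n)_{n\geq0}$ be the canonical basis of $\ell^2$.
An integer sequence $\bs n=(n_k)_{k\geq1}$ is \emph{admissible} if $n_1\geq2$ and $n_{k+1}>n_k+k$ for all $k$.
Its \emph{test sequence} $(\xi_n)_{n\geq0}$ in $\ell^2$ is defined by the recursion
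\begin{equation}\label{eq:test}
\xi_n=
\begin{cases}
a_k\xi_j+b_k\xi_{j+1}+2^{-k}e_n,& \text{if } n=n_k+j \text{ with } 0\leq j\leq k,\\
n_{k+1}e_n,&\text{otherwise, where $k$ is least with } n<n_k.
\end{cases}
\end{equation}

\begin{maintheorem}\label{thm:A}
For any complex sequence $\bs\lambda$, the following are equivalent.
\begin{enumerate}
\item $\HC(T)\subset\HC^{\bs\lambda}(T)$ for all operators on complex Fr\'echet spaces;
\item $\HCF(T)\subset\HCF^{\bs\lambda}(T)$ for all operators on complex F-spaces and all CuSP families $\cf$;
\item $\{\lambda_n\xi_n\colon n\in\N_0\}$ is dense in $\ell^2$ for the test sequence of every admissible $\bs n$.
\end{enumerate}
In particular, each of them holds if and only if $\bs\lambda$ is preserving.
\end{maintheorem}

By Theorem~\ref{thm:LRY}(1), it follows that $\HC(T)=\HC^{\bs\lambda}(T)$ for all operators exactly when (3) holds and the nonzero terms of $\bs\lambda$ lie in a compact subset of $\C\setminus\{0\}$.
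The same equality then holds for every CuSP family.

Condition (3) reduces the problem to one explicit family, but it is not a dynamical description of $\bs\lambda$.
Two results limit how far it can be simplified.
Being preserving is not an invariant of the conjugacy class of $(\Omega_{\bs\lambda},B)$, even for unimodular weights (Example~\ref{ex:conjugate}).
Moreover, the preserving $\pm1$-sequences form a complete coanalytic set (Theorem~\ref{thm:coanalytic}), so the quantifier over infinite sequences cannot be traded for countable quantifiers.

For the vectors met in practice there is nevertheless a combinatorial answer.
We call $x$ \emph{paired} if $(x,y)\in\HC(T\oplus T)$ for some $y\in X$.
All hypercyclic vectors of mixing operators, of chaotic operators and of weighted shifts on $\ell^2$ are paired, and so are all frequently hypercyclic vectors (Proposition~\ref{prop:paired}).

For $D\subset\N$ and $n\in\N_0$, let $\rho_D(n)$ be the distance from $n$ to $\Z\setminus D$.
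The set $D$ is \emph{thick} if $\rho_D$ is unbounded.
A \emph{$D$-pattern} is a family $P=(c_i)_{i\in F}$ of nonzero scalars, indexed by a nonempty finite set $F\subset\N_0$, such that
\[
|c_i|\leq\rho_D(|i-j|)\,|c_j|\qquad(i,j\in F,\ i\neq j).
\]
For unimodular $c_i$ this just says that all positive differences of $F$ lie in $D$.
We say that $\bs\lambda$ \emph{$\eps$-meets $P$ at $n$} if $|\lambda_{n+i}/c_i-1|<\eps$ for at least one $i\in F$.
Finally, $\bs\lambda$ has the \emph{meeting property} if, for every thick $D\subset\N$ and every $\eps>0$, there are a $D$-pattern $P$ and $R\in\N$ such that $\bs\lambda$ $\eps$-meets $P$ at every $n$ with $\rho_D(n)\geq R$.

\begin{maintheorem}\label{thm:B}
For any complex sequence $\bs\lambda$, the following are equivalent.
\begin{enumerate}
\item $\bs\lambda$ has the meeting property;
\item for all operators $T$ and all CuSP families $\cf$, every paired vector in $\HCF(T)$ belongs to $\HCF^{\bs\lambda}(T)$;
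\item $\HC(T)\subset\HC^{\bs\lambda}(T)$ for every invertible bilateral weighted shift $T$ on $\ell^2(\Z)$.
\end{enumerate}
If $\bs\lambda$ is bounded and $(\Omega_{\bs\lambda},B)$ is minimal, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\HCF(T)\subset\HCF^{\bs\lambda}(T)$ for all weakly mixing operators $T$ and all CuSP families $\cf$.
\end{enumerate}
\end{maintheorem}

The class of vectors in (2) cannot be enlarged.
Each hypercyclic vector that is not paired has a non-dense weighted orbit for some $\pm1$-sequence with the meeting property (Proposition~\ref{prop:sharp}).

Our third result is a dynamical criterion valid for all operators.
It contains Theorem~\ref{thm:LRY}(2).
To allow unbounded weights, we compute $\Omega_{\bs\lambda}$ in $\widehat\C^{\N_0}$, where $\widehat\C$ is the Riemann sphere.

\begin{maintheorem}\label{thm:C}
Suppose that every recurrent point of $(\Omega_{\bs\lambda},B)$ has a term in $\C\setminus\{0\}$ and a point-distal orbit closure.
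Then $\HCF(T)\subset\HCF^{\bs\lambda}(T)$ for all operators on complex F-spaces and all CuSP families $\cf$.
\end{maintheorem}

Point-distality cannot be weakened to minimality here (Proposition~\ref{prop:wm}).
Note also that Theorem~\ref{thm:A} concerns ordinary hypercyclicity, or all CuSP families at once.
For a single smaller family, such as the one defining frequent hypercyclicity, we obtain sufficient conditions only.

The recursion \eqref{eq:test} is a simple instance of the triangular bases of Read \cite{R88}, which were used in \cite{DR09,BM07} to build hypercyclic operators that are not weakly mixing.
Our observation is that every dense orbit is a continuous linear image of a test sequence, with much freedom in the choice of $\bs n$.
The patterns in Theorem~\ref{thm:B} are modelled on the spacing shifts of Lau and Zame \cite{LZ73}.
Its proof uses an induction similar to the construction of independence sets by Huang, Li and Ye \cite{HLY12}, and weighted shifts of the kind studied by Salas \cite{S95}.

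Section~\ref{sec:prelim} contains preliminaries.
Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, respectively.
Section~\ref{sec:appl} applies them to generalized polynomial phases, automatic sequences and weakly mixing weights, and ends with the complexity result.

\section{Furstenberg families and return sets}\label{sec:prelim}

In this section, we fix terminology and record two lemmas on return sets.
Intervals are intervals of integers, $\N=\{1,2,\dotsc\}$ and $\N_0=\N\cup\{0\}$.

\subsection{Furstenberg families}
A \emph{Furstenberg family} is a nonempty collection $\cf$ of nonempty subsets of $\N_0$ that is closed under taking supersets.
It is a \emph{CuSP family} \cite{BGLP22} if $\bigcup_{j=1}^q(r_j+A_j)\in\cf$ whenever $A_1\cup\dots\cup A_q\in\cf$ and $r_1,\dotsc,r_q\in\N_0$.
Examples are the infinite sets and the sets of positive lower, upper or upper Banach density \cite[Lemma 4.1]{BGLP22}.
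The last three define frequent, upper-frequent and reiterative hypercyclicity.

We use the CuSP property only through the next lemma, which isolates an argument from \cite{BC14,LRY26}.

\begin{lemma}\label{lem:cusp}
Let $\cf$ be a CuSP family, $x\in\HCF(T)$ and $E\subset\N_0$ with $E\notin\cf$.
For $k\in\N$, put
\[
A_k(E)=\{n\in\N_0\colon[n,n+k]\cap E=\emptyset\}.
\]
Then $\{T^nx\colon n\in A_k(E)\}$ is dense in $X$.
\end{lemma}

\begin{proof}
Otherwise there is a nonempty open $V$ such that $A=N_T(x,V)\in\cf$ is disjoint from $A_k(E)$.
The sets $C_r=\{n\in A\colon n+r\in E\}$, $0\leq r\leq k$, then cover $A$.
Hence $E\supset\bigcup_r(r+C_r)\in\cf$, a contradiction.
\end{proof}

\subsection{Hypercyclic operators}
We equip $X$ with an F-norm $\|\cdot\|$ defining its topology.
It is subadditive and satisfies $\|tu\|\leq\|u\|$ for $|t|\leq1$.
Since $X$ has no isolated points, a dense sequence visits each nonempty open set infinitely often.
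An operator $T$ is \emph{weakly mixing} if $T\oplus T$ is hypercyclic.

Put $N_T(U,V)=\{n\in\N_0\colon T^nU\cap V\neq\emptyset\}$.
If $x\in\HC(T)$, then $T$ has dense range, every $T^nx$ is hypercyclic, and
\begin{equation}\label{eq:diff}
N_T(U,U)=\bigl(N_T(x,U)-N_T(x,U)\bigr)\cap\N_0
\end{equation}
for every open $U$.

\begin{lemma}\label{lem:shift}
Let $T$ be hypercyclic and let $V,O,O'$ be nonempty open sets.
There are $t\in\N_0$ and a nonempty open $U\subset V$ with $U\cap(-U)=\emptyset$ such that, for $n\in\N_0$,
\[
n+t\in N_T(U,U)\ \Longrightarrow\ n\in N_T(O,O').
\]
\end{lemma}

\begin{proof}
Take a hypercyclic $u\in V$ and integers $a\geq b$ with $T^au\in O$ and $T^bu\in O'$.
Let $U\subset V$ be an open neighborhood of $u$ with $U\cap(-U)=\emptyset$, $T^aU\subset O$ and $T^bU\subset O'$, and put $t=a-b$.
If $v$ and $T^{n+t}v$ lie in $U$, then $T^av\in O$ and $T^nT^av\in O'$.
\end{proof}

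We shall also need a theorem of Shkarin.

\begin{proposition}[{\cite[Corollary 4.1]{S08}}]\label{prop:shkarin}
Let $x\in\HC(T)$ and let $g$ be a topological generator of a compact metrizable group $G$.
Then $\{(T^nx,g^n)\colon n\in\N_0\}$ is dense in $X\times G$.
\end{proposition}

\section{From test sequences to arbitrary operators}\label{sec:A}

In this section, we prove Theorem~\ref{thm:A}.
The recursion \eqref{eq:test} makes sense because $j+1<n_k+j$.
Each $\xi_n$ is a combination of $e_0,\dotsc,e_n$ in which $e_n$ has a nonzero coefficient, so the $\xi_n$ span a dense subspace of $\ell^2$.
We first check that test sequences come from hypercyclic vectors.

\begin{lemma}\label{lem:model}
Let $(\xi_n)_n$ be a test sequence.
There are a Fr\'echet space $Y$, an operator $S$ on $Y$, a vector $y\in\HC(S)$ and a continuous linear map $\pi\colon Y\to\ell^2$ with $\pi(S^ny)=\xi_n$ for all $n$.
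\end{lemma}

\begin{proof}
Let $S$ be the backward shift on the Fr\'echet space $(\ell^2)^{\N_0}$ and put $y=(\xi_n)_n$.
Let $Y$ be the closed linear span of the orbit of $y$, and let $\pi$ be the zeroth coordinate.
It remains to see that the orbit closure $C$ of $y$ equals $Y$.

For $k\geq j$, the $j$th coordinate of $S^{n_k}y-(a_k+b_kS)y$ is $2^{-k}e_{n_k+j}$.
Hence these vectors tend to $0$ as $k\to\infty$.
Every $(a,b)\in\C^2$ is the limit of a subsequence of $(a_k,b_k)_k$, so $(a+bS)y\in C$.
The operator $a+bS$ is continuous and commutes with $S$, and therefore maps $C$ into $C$.
Every complex polynomial $p$ is a product of polynomials of degree at most one.
Thus $p(S)y\in C$ for all $p$, and $C=Y$.
\end{proof}

Conversely, every dense orbit is the image of a test sequence.

\begin{lemma}\label{lem:lift}
Let $T$ be an operator on $X$, let $x\in X$, and let $A_1,A_2,\dotsc\subset\N_0$ be such that $\{T^nx\colon n\in A_k\}$ is dense for each $k$.
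There are an admissible $\bs n$ with $n_k\in A_k$ for all $k$ and a continuous linear map $L\colon\ell^2\to X$ such that the test sequence of $\bs n$ satisfies $L\xi_n=T^nx$ for all $n$.
\end{lemma}

\begin{proof}
Put $n_0=0$.
We choose $n_k\in A_k$ recursively, large enough for admissibility, so that
\[
\sum_{j=0}^k\bigl\|2^kT^j(T^{n_k}x-a_kx-b_kTx)\bigr\|<2^{-k}
\quad\text{and}\quad
\sum_{n<n_{k-1}}\bigl\|n_k^{-1}T^nx\bigr\|<2^{-k}.
\]
The first inequality holds when $T^{n_k}x$ is close to $a_kx+b_kTx$, hence for infinitely many members of $A_k$.
The second holds for all large $n_k$.

Following the two cases of \eqref{eq:test}, put
\[
f_n=2^kT^j(T^{n_k}x-a_kx-b_kTx)\qquad\text{or}\qquad f_n=n_{k+1}^{-1}T^nx.
\]
Then $\sum_n\|f_n\|<\infty$.
Since $\|tf_n\|\leq\|f_n\|$ for $|t|\leq1$, the series $Lu=\sum_nu_nf_n$ converges for every $u\in\ell^2$, and $L$ is continuous at $0$ by dominated convergence.

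We prove $L\xi_n=T^nx$ by induction.
This is clear in the second case of \eqref{eq:test}.
In the first case,
\[
L\xi_{n_k+j}=a_kT^jx+b_kT^{j+1}x+T^j(T^{n_k}x-a_kx-b_kTx)=T^{n_k+j}x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(2)$\Rightarrow$(1). The infinite sets form a CuSP family.

(1)$\Rightarrow$(3).
In the notation of Lemma~\ref{lem:model}, the sequence $(\lambda_nS^ny)_n$ is dense in $Y$.
As $\pi$ has dense range, its image $(\lambda_n\xi_n)_n$ is dense in $\ell^2$.

(3)$\Rightarrow$(2).
Let $x\in\HCF(T)$, and suppose that $E=N_T^{\bs\lambda}(x,U)\notin\cf$ for some nonempty open $U$.
By Lemma~\ref{lem:cusp}, we can apply Lemma~\ref{lem:lift} with $A_k=A_k(E)$.
This gives $\bs n$ and $L$ such that no interval $[n_k,n_k+k]$ meets $E$.

The set $L^{-1}U$ is open, and it is nonempty because the range of $L$ contains the orbit of $x$.
The vectors with at least two nonzero coordinates form a dense open subset of $\ell^2$.
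By (3), some $\lambda_n\xi_n$ lies in both sets.
Then $\xi_n$ is not a multiple of $e_n$, so $n\in[n_k,n_k+k]$ for some $k$.
On the other hand $\lambda_nT^nx=L(\lambda_n\xi_n)\in U$, so $n\in E$.
This is a contradiction.
\end{proof}

\begin{remark}
Assertion (2) extends to arbitrary complex topological vector spaces, the setting of \cite{BC14}.
Given a nonempty open $U$, choose a continuous F-seminorm $p$ such that $U$ contains a $p$-ball.
The Hausdorff completion of the space for the F-seminorms $p\circ T^n$, $n\in\N_0$, is an F-space on which $T$ induces an operator.
The canonical map sends $\cf$-hypercyclic vectors to $\cf$-hypercyclic vectors, and $U$ contains the preimage of a nonempty open set.
\end{remark}

\section{From weighted shifts to paired vectors}\label{sec:B}

In this section, we prove Theorem~\ref{thm:B} and show that it is sharp.
We begin by describing paired vectors through return sets.

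\begin{lemma}\label{lem:paired}
For $x\in\HC(T)$, the following are equivalent.
\begin{enumerate}
\item $x$ is paired;
\item $N_T(x,V)\cap N_T(O,O')\neq\emptyset$ for all nonempty open $V,O,O'$;
\item for every nonempty open $V$ and every finite collection $\mathcal O$ of nonempty open sets, there is a nonempty open $V'\subset V$ with $N_T(x,V')\subset N_T(O,O')$ for all $O,O'\in\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2).
Let $(x,y)\in\HC(T\oplus T)$.
Choose $s$ with $T^sy\in O$, and then $n$ with $(T^nx,T^ny)\in V\times T^{-s}O'$.

(2)$\Rightarrow$(1).
Each open set $\bigcup_{n\in N_T(x,V)}T^{-n}O'$ is dense.
By Baire's theorem, some $y$ lies in all of them as $V$ and $O'$ run over a countable base.
Then $(x,y)\in\HC(T\oplus T)$.

(2)$\Rightarrow$(3).
By successive shrinking, it is enough to treat one pair $O,O'$.
Take $m\in N_T(x,V)\cap N_T(O,O')$ and $s$ with $T^sx\in O\cap T^{-m}O'$.
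The open set $V'=V\cap T^{-s}O'$ contains $T^mx$.
If $T^nx\in V'$, then $T^n(T^sx)\in O'$, so $n\in N_T(O,O')$.

The implication (3)$\Rightarrow$(2) is clear.
\end{proof}

\begin{proposition}\label{prop:paired}
A vector $x\in\HC(T)$ is paired in each of the following cases.
\begin{enumerate}
\item $T$ is mixing;
\item the vectors with bounded orbit are dense, as for chaotic operators and unilateral weighted backward shifts on $\ell^2$;
\item $T$ is a bilateral weighted shift on $\ell^2(\Z)$;
\item $x$ is reiteratively hypercyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
We verify Lemma~\ref{lem:paired}(2) for given $V,O,O'$.
In case (1) the set $N_T(O,O')$ is cofinite, so there is nothing to prove.

In cases (2) and (3) we claim that, for every $v\in X$ and every neighborhood $W$ of $0$, there are $w\in W$, scalars $t_l$ and integers $m_l$ with
\begin{equation}\label{eq:small}
t_lT^{m_l}x\to v\quad\text{and}\quad t_lT^{m_l}w\to v.
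\end{equation}
We take $w=x-x_0$ with $x_0$ close to $x$, and use hypercyclicity to choose $m_l\to\infty$ satisfying the first relation.
In case (2), let $x_0$ have a bounded orbit and put $t_l=1/l$.
In case (3), let $x_0$ be a finite truncation of $x$ and put $t_l=1$; then $T^{m_l}x_0$ is the restriction of $T^{m_l}x$ to a set of coordinates that escapes to infinity, while $T^{m_l}x$ converges.
In both cases $t_lT^{m_l}x_0\to0$, which proves the claim.

Now choose $a,b\in\N_0$ with $T^ax\in V$ and $T^bx\in O$, take $v'\in O'$, and put $v=v'-T^{a+b}x$.
Fix $\delta>0$ with $T^ax+\delta v\in V$ and $v'+\delta T^bv\in O'$.
Take $w$ as in \eqref{eq:small}, so small that
\[
u=T^bx+\delta^{-1}w\in O\quad\text{and}\quad u'=v'+\delta T^bv+\delta^{-1}T^aw\in O'.
\]
The operators $Q_l=T^a+\delta t_lT^{m_l}$ satisfy $Q_lx\to T^ax+\delta v$ and $Q_lu\to u'$.
Fix one of them, $Q$, with $Qx\in V$ and $Qu\in O'$, and choose $s$ with $T^sx\in O\cap Q^{-1}O'$.
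The open set $V\cap T^{-s}O'$ contains $Qx$, so it contains some $T^nx$.
This $n$ lies in $N_T(x,V)\cap N_T(O,O')$.

In case (4), take $U$ and $t$ from Lemma~\ref{lem:shift}.
The set $A=N_T(x,U)$ has positive upper Banach density.
By F\o lner's theorem \cite{F54}, there are a compact metrizable group with a topological generator $g$ and an open neighborhood $W$ of its identity such that $\{n\colon g^n\in W\}\setminus(A-A)$ has upper Banach density zero.
The indicator of $\{n\colon g^{n+t}\in W\}$ is preserving by Proposition~\ref{prop:shkarin}.
As $0\notin U$, Theorem~\ref{thm:A} shows that $\{n\in A\colon g^{n+t}\in W\}$ has positive upper Banach density.
Hence some $n\in A$ satisfies $n+t\in A-A$, and $n\in N_T(O,O')$ by \eqref{eq:diff} and the choice of $t$.
\end{proof}

For a set $U\subset X$ and a pattern $P=(c_i)_{i\in F}$, put
\[
U[P]=\{u\in X\colon c_iT^iu\in U\text{ for all }i\in F\}.
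\]
The next lemma is the main step towards sufficiency of the meeting property.

\begin{lemma}\label{lem:glue}
Let $x$ be paired, let $U$ be nonempty and open, and let $A_1,A_2,\dotsc\subset\N_0$ be such that $\{T^nx\colon n\in A_k\}$ is dense for each $k$.
There are a thick set $D\subset\N$ and integers $n_k\in A_k$ such that
\begin{enumerate}
\item $\rho_D(n_k)=k$ for all $k$, and $(T^{n_k}x)_k$ is dense in $X$;
\item $U[P]\neq\emptyset$ for every $D$-pattern $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translating the index set of $P$ by $s\in\N_0$ replaces the open set $U[P]$ by $T^{-s}U[P]$.
Multiplying all $c_i$ by one nonzero scalar replaces it by a nonzero multiple.
Neither operation affects whether it is empty.

Let $(V_k)_{k\geq1}$ be a base of nonempty open sets.
We construct $n_k\in A_k\cap N_T(x,V_k)$ so that, with
\[
D_k=\bigcup_{l=1}^k\{n\colon|n-n_l|<l\},
\]
one has $U[P]\neq\emptyset$ for every $D_k$-pattern $P$.
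This holds for $D_0=\emptyset$, whose patterns have a single term.

Suppose that $D_{k-1}$ is constructed, and put $M=\max(D_{k-1}\cup\{0\})$.
Let $\mathcal K$ be the set of $D_{k-1}$-patterns $(c_i)_{i\in F}$ with $F\subset[0,M+2k]$ and $1/k\leq|c_i|\leq k$.
There are finitely many choices of $F$, and for each of them the coefficient vectors form a compact set.
If $P\in\mathcal K$ and $u\in U[P]$, then one neighborhood of $u$ is contained in $U[P']$ for all $P'$ with the same index set and sufficiently close coefficients.
By compactness, there is a finite collection $\mathcal O$ of nonempty open sets such that each $U[P]$ with $P\in\mathcal K$ contains a member of $\mathcal O$.
Lemma~\ref{lem:paired}(3) and the hypothesis on $A_k$ give
\[
n_k\in A_k\cap N_T(x,V_k)\cap\bigcap_{O,O'\in\mathcal O}N_T(O,O'),\qquad n_k>M+3k.
\]
Then $\rho_{D_k}\leq k=\rho_{D_k}(n_k)$, and $\rho_{D_k}=\rho_{D_{k-1}}$ on $[0,M+2k]$.

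Let $P=(c_i)_{i\in F}$ be a $D_k$-pattern.
We may assume that $\min F=k$ and $c_k=1$.
Comparing each term with $c_k$, we find that $1/k\leq|c_i|\leq k$ and that $F=F'\cup(n_k+F'')$ with $F'\subset[k,M+k]$ and $F''\subset[0,2k]$.
If $F''$ is empty, then $P$ is a $D_{k-1}$-pattern.
Otherwise $P'=(c_i)_{i\in F'}$ and $P''=(c_{n_k+i})_{i\in F''}$ belong to $\mathcal K$, and
\[
U[P]=U[P']\cap T^{-n_k}U[P'']\neq\emptyset
\]
by the choice of $n_k$.
This completes the induction.

Put $D=\bigcup_kD_k$.
Then (1) holds, and (2) follows because each $D$-pattern is a $D_k$-pattern for large $k$.
\end{proof}

For necessity, we turn a thick set into a weighted shift.

\begin{proposition}\label{prop:shift}
If $\bs\lambda$ does not have the meeting property, then $\HC(T)\not\subset\HC^{\bs\lambda}(T)$ for some bilateral weighted shift $T$ on $\ell^2(\Z)$ with weights between $1/2$ and $2$.
\end{proposition}

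\begin{proof}
Let $D$ and $\eps\leq1/3$ witness the failure, and write $\rho=\rho_D$.
Let $X$ be the Hilbert space of two-sided sequences with
\[
\|u\|^2=\sum_{n\in\Z}\frac{|u_n|^2}{(1+\rho(|n|))^2}<\infty,
\]
and let $(Tu)_n=u_{n+1}$.
Since $\rho$ is $1$-Lipschitz, $T$ is unitarily equivalent to a weighted shift as in the statement.
For the same reason, every finitely supported $z$ satisfies
\begin{equation}\label{eq:decay}
\|T^mz\|+\|T^{-m}z\|\to0\quad\text{as }\rho(m)\to\infty.
\end{equation}
Note that $\rho(m)\leq m$; in particular $\rho(0)=0$.
Put $U=\{u\colon\|u-e_0\|<\eps\}$.

\medskip
\noindent\textbf{Claim}: For every finitely supported $y$, there are $m\in\N$ with $\rho(m)$ arbitrarily large such that $m+i\geq0$ and $\lambda_{m+i}T^iy\notin U$ for all $i\in\supp y$.

\medskip
Let $\supp y\subset[-s,s]$, and let $G$ be the set of $i\in\Z$ such that $cT^iy\in U$ for some $c\in\C$.
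If $G$ is empty, the claim is trivial.
If $cT^iy\in U$, then
\begin{equation}\label{eq:coord}
|cy_i-1|<\eps\quad\text{and}\quad|cy_j|<\eps\bigl(1+\rho(|j-i|)\bigr)\quad(j\neq i).
\end{equation}
Hence $y_i\neq0$ and $|y_j/y_i|<\frac12(1+\rho(|j-i|))$ for $i\in G$ and $j\neq i$.
For distinct $i,j\in G$, one of $|y_j/y_i|$ and $|y_i/y_j|$ is at least $1$.
Thus $\rho(|j-i|)>1$, and both ratios are at most $\rho(|j-i|)$.
So $c_{i+s}=1/y_i$, $i\in G$, defines a $D$-pattern.
There are $n$ with $\rho(n)$ arbitrarily large at which $\bs\lambda$ does not $\eps$-meet it.
For $m=n+s$ this says that $|\lambda_{m+i}y_i-1|\geq\eps$ for all $i\in G$, and the claim follows from \eqref{eq:coord}.

\medskip
Let $(y^{(k)})_{k\geq1}$ be a dense sequence of finitely supported vectors.
By \eqref{eq:decay}, we can choose $m_k$ recursively, satisfying the claim for $y^{(k)}$, so that the vectors $z^{(k)}=T^{-m_k}y^{(k)}$ have disjoint supports and
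\[
\|z^{(k)}\|<2^{-k},\qquad
\|T^{m_j}z^{(k)}\|<2^{-k}\ \ (j<k),\qquad
\Bigl\|T^{m_k}\sum_{j<k}z^{(j)}\Bigr\|<2^{-k}.
\]
Then $x=\sum_kz^{(k)}$ satisfies $\|T^{m_k}x-y^{(k)}\|\leq2^{1-k}$, so $x\in\HC(T)$.

Suppose that $\lambda_nT^nx\in U$.
Then $x_n\neq0$, so $n=m_k+i$ for some $k$ and some $i\in\supp y^{(k)}$.
Deleting the coordinates that come from the other $z^{(j)}$ leaves the zeroth coordinate of $\lambda_nT^nx$ unchanged, and so does not increase its distance to $e_0$.
Hence $\lambda_{m_k+i}T^iy^{(k)}\in U$, contrary to the choice of $m_k$.
Therefore $x\notin\HC^{\bs\lambda}(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition~\ref{prop:paired}(3) gives (2)$\Rightarrow$(3).
It also shows that hypercyclic bilateral shifts are weakly mixing, which gives (4)$\Rightarrow$(3).
Proposition~\ref{prop:shift} gives (3)$\Rightarrow$(1).

For the other two implications, assume (1), let $x\in\HCF(T)$, and suppose that $E=N_T^{\bs\lambda}(x,U)\notin\cf$ for some nonempty open $U$.
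Choose $\eps>0$ and a nonempty open $U_0$ with $tU_0\subset U$ whenever $|t-1|<2\eps$.
If $\bs\lambda$ $2\eps$-meets $P=(c_i)_{i\in F}$ at $n$ and $T^nx\in U_0[P]$, then for some $i\in F$
\[
\lambda_{n+i}T^{n+i}x=(\lambda_{n+i}/c_i)\,c_iT^i(T^nx)\in U.
\]
So we reach a contradiction if we find such $P$ and $n$ with $n\in A_k(E)$ for some $k\geq\max F$.

(1)$\Rightarrow$(2).
Let $x$ be paired.
By Lemma~\ref{lem:cusp}, we can apply Lemma~\ref{lem:glue} to $U_0$ and $A_k=A_k(E)$, obtaining $D$ and $(n_k)_k$.
Let $P$ and $R$ be given by the meeting property for $D$ and $\eps$.
As $U_0[P]$ is nonempty and open, it contains $T^{n_k}x$ for some $k\geq\max(R,\max F)$.
Since $\rho_D(n_k)=k\geq R$, the integer $n=n_k$ gives the contradiction.

(1)$\Rightarrow$(4).
Let $T$ be weakly mixing, so that it has some paired vector.
Apply Lemma~\ref{lem:glue} to that vector, with $U_0$ and $A_k=\N_0$.
The meeting property then yields a pattern $P$ with $U_0[P]\neq\emptyset$ which $\bs\lambda$ $\eps$-meets on arbitrarily long intervals.
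Passing to a limit, we find a point of $\Omega_{\bs\lambda}$ whose whole orbit lies in the closed set
\[
\Bigl\{\bs\nu\colon\min_{i\in F}|\nu_i/c_i-1|\leq\eps\Bigr\}.
\]
By minimality this set contains $\Omega_{\bs\lambda}$.
Hence $\bs\lambda$ $2\eps$-meets $P$ at every large $n$.
For any $k>\max F$, Lemma~\ref{lem:cusp} provides arbitrarily large $n\in A_k(E)$ with $T^nx\in U_0[P]$, which again gives the contradiction.
\end{proof}

By Proposition~\ref{prop:paired}(4), a sequence with the meeting property preserves frequent, upper-frequent and reiterative hypercyclicity for \emph{every} operator.
For ordinary hypercyclicity, the restriction to paired vectors is exactly what is needed.

\begin{proposition}\label{prop:sharp}
If $x\in\HC(T)$ is not paired, then $x\notin\HC^{\bs\lambda}(T)$ for some $\bs\lambda\in\{-1,1\}^{\N_0}$ with the meeting property.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:paired}, there are nonempty open $V,O,O'$ with $N_T(x,V)\cap N_T(O,O')=\emptyset$.
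Take $U$ and $t$ from Lemma~\ref{lem:shift}.
Put $\lambda_n=-1$ if $T^nx\in U$, and $\lambda_n=1$ otherwise, as in an example from the introduction of \cite{BC14}.
The weighted orbit of $x$ misses $U$.

Suppose that $\bs\lambda$ does not have the meeting property.
By Propositions \ref{prop:shift} and \ref{prop:paired}, there are an operator $S$, a paired vector $y$ for $S$ and a nonempty open $W$ containing no $\lambda_nS^ny$.
Then $N_S(y,W)\subset N_T(x,U)$, and so $N_S(W,W)\subset N_T(U,U)$ by \eqref{eq:diff}.
As $y$ is paired, there is $n\in N_S(y,W)\cap N_S(W,S^{-t}W)$.
Then $n\in N_T(x,V)$ and $n+t\in N_T(U,U)$.
Hence $n\in N_T(O,O')$, a contradiction.
\end{proof}

Hypercyclic operators that are not weakly mixing exist \cite{DR09}, and they have no paired vectors.
So the meeting property is necessary, but not sufficient, for a sequence to be preserving.

\section{Point-distal weights}\label{sec:C}

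In this section, we prove Theorem~\ref{thm:C}.
Compact systems are assumed metrizable.
A point is \emph{distal} if it is proximal to no other point.
We call a compact system \emph{point-distal} if it is a factor of a minimal homeomorphism that has a distal point.
For homeomorphisms this is the usual notion, and it includes all minimal distal systems.

By the structure theorem of Veech and Ellis \cite{V70,E73}, every point-distal system is a factor of a minimal system obtained from the trivial one by a transfinite sequence of isometric extensions, almost one-to-one extensions and inverse limits.
Recall also that a minimal isometric extension is a factor of a minimal compact group extension of the same base.

The distal case of the next proposition is deduced in \cite{LRY26} from work of Huang and Ye \cite{HY12}.
Lifting disjointness through almost one-to-one extensions is standard, and we claim no novelty for the statement.
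We include a direct proof, whose group step follows an idea of \cite{BC14}.

\begin{proposition}\label{prop:disjoint}
Let $x\in\HC(T)$, let $(Y,S)$ be point-distal and let $y\in Y$.
Then $\{(T^nx,S^ny)\colon n\in\N_0\}$ is dense in $X\times Y$.
\end{proposition}

\begin{proof}
The class of minimal systems for which the conclusion holds at every point contains the trivial system, and it is closed under factors and inverse limits.
So let $\pi\colon Y\to Z$ be an almost one-to-one extension or a compact group extension, with $Y$ minimal and $Z$ in the class.
Let $J$ be the orbit closure of $(x,y)$.
Since $Y$ is compact, $\mathrm{id}\times\pi$ is a closed map, so it sends $J$ onto $X\times Z$.
As $T$ has dense range and $Y$ is minimal, it suffices to find $y_0$ with $X\times\{y_0\}\subset J$.

If $\pi$ is almost one-to-one, any $y_0$ that is alone in its fiber will do.
Otherwise the fibers of $\pi$ are the orbits of a compact metrizable group $K$ that acts on the right and commutes with $S$.
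Then $(Tx,yg)\in J$ for some $g\in K$.
The continuous map $(u,w)\mapsto(Tu,wg)$ commutes with $T\times S$ and sends $(x,y)$ into $J$, so it maps $J$ into itself.
Hence $(T^nx,yg^n)\in J$ for all $n$.
Proposition~\ref{prop:shkarin}, applied to the closed subgroup generated by $g$, gives $X\times\{y\}\subset J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem~\ref{thm:A}, it is enough to show that $\bs\lambda$ is preserving.
Let $x\in\HC(T)$, and let $J$ be the orbit closure of $(x,\bs\lambda)$ under $T\times B$.
Consider the closed invariant subsets of $J$ that meet the compact set $\{x\}\times\widehat\C^{\N_0}$.
By Zorn's lemma there is a minimal one, $J_0$.
Take $(x,\bs\nu)\in J_0$.
Since $x$ is recurrent, the $\omega$-limit set of $(x,\bs\nu)$ is again such a set, and so it equals $J_0$.
Thus $\bs\nu$ is a recurrent point in the orbit closure of $\bs\lambda$, and hence lies in $\Omega_{\bs\lambda}$.

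Choose $p$ with $\nu_p\in\C\setminus\{0\}$.
By Proposition~\ref{prop:disjoint}, $(\nu_p^{-1}u,B^p\bs\nu)\in J$ for every $u\in X$.
So there is a sequence of indices along which $T^nx\to\nu_p^{-1}u$ and $\lambda_n\to\nu_p$, and therefore $\lambda_nT^nx\to u$.
\end{proof}

The last step uses the weights near one point only.
This allows very irregular observations.

\begin{corollary}\label{cor:obs}
Let $(Y,S)$ be point-distal, let $y\in Y$, and let $\varphi\colon Y\to\C$ be any function that is continuous and nonzero at some point $y_0$.
Then $(\varphi(S^ny))_n$ is preserving.
\end{corollary}

\begin{proof}
Given $x\in\HC(T)$ and $u\in X$, use Proposition~\ref{prop:disjoint} to let $(T^nx,S^ny)$ tend to $(\varphi(y_0)^{-1}u,y_0)$ along a subsequence.
\end{proof}

\section{Applications}\label{sec:appl}

We now turn to concrete weights.
By Theorem~\ref{thm:A}, each preserving sequence below also preserves $\cf$-hypercyclicity for every CuSP family.

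\begin{example}
Let $g$ be a real generalized polynomial, that is, a function built from real polynomials by sums, products and integer parts.
By \cite[Theorem A]{BL07}, the fractional part of $g(n)$ equals $f(S^ny)$ for a minimal nilsystem $(Y,S)$ and a function $f$ that is continuous almost everywhere.
Nilsystems are distal, so $(e^{2\pi\mathrm ig(n)})_n$ is preserving by Corollary~\ref{cor:obs}.
The corollary also covers unbounded weights such as $(\tan\pi n\alpha)_n$ with $\alpha$ irrational.
\end{example}

For automatic sequences the answer is complete, although their $\omega$-limit systems need not be minimal.

\begin{theorem}\label{thm:automatic}
An automatic complex sequence is preserving if and only if it does not contain arbitrarily long blocks of zeros.
\end{theorem}

\begin{proof}
If $D=\{n\in\N\colon\lambda_n=0\}$ is thick, then the meeting property fails for $D$ and $\eps=1$, so $\bs\lambda$ is not preserving.

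Suppose that the zero blocks have bounded length.
By Cobham's theorem \cite{C72}, $\lambda_n=\tau(w_n)$, where $w$ is a fixed point of a substitution $\sigma$ of constant length $k\geq2$ on a finite alphabet $\mathcal A$, and $\tau\colon\mathcal A\to\C$.
We may assume that all letters occur in $w$.
Draw an arrow from $a$ to each letter of $\sigma(a)$, and let $\mathcal A'$ be the union of the terminal strongly connected components of this graph.
After replacing $\sigma$ by a power, $\mathcal A'$ splits into subalphabets on each of which $\sigma$ is primitive.
Every letter leads into $\mathcal A'$, and no arrow leaves $\mathcal A'$.
Treating the letters one after another, we find $q$ and $0\leq d<k^q$ such that the letter in position $d$ of $\sigma^q(a)$ lies in $\mathcal A'$ for every $a$.
Thus $w_n\in\mathcal A'$ whenever $n\equiv d\pmod{k^q}$.

Let $Y$ be the union of the two-sided subshifts of these primitive substitutions.
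Each of them is minimal and point-distal \cite{M71}.
Their words occur in $w$, so $y\mapsto\tau(y_0)$ vanishes identically on none of them.
Let $x\in\HC(T)$ and let $U$ be nonempty and open.
By Corollary~\ref{cor:obs}, the open sets $\{(v,y)\colon\tau(y_r)T^rv\in U\}$, $r\in\N_0$, cover $\{x\}\times Y$.
By compactness, there are $m$ and a neighborhood $V$ of $x$ such that those with $r<k^m$ cover $V\times Y$.

Proposition~\ref{prop:shkarin}, for a finite cyclic group, gives $n\equiv dk^m\pmod{k^{q+m}}$ with $T^nx\in V$.
The word $w_n\cdots w_{n+k^m-1}$ equals $\sigma^m(b)$ for some $b\in\mathcal A'$, and hence equals $y_0\cdots y_{k^m-1}$ for some $y\in Y$.
Therefore $\lambda_{n+r}T^{n+r}x=\tau(y_r)T^r(T^nx)\in U$ for some $r<k^m$.
\end{proof}

For negative examples we use the following variant of Lemma~\ref{lem:glue}.

\begin{lemma}\label{lem:indep}
Let $(Y,S)$ be a minimal weakly mixing compact system, and let $G_0,G_1$ be nonempty open subsets.
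There is a thick $D\subset\N$ such that $G[\theta]=\bigcap_{i\in F}S^{-i}G_{\theta(i)}$ is nonempty for every finite $F\subset\N_0$ with all positive differences in $D$ and every $\theta\colon F\to\{0,1\}$.
\end{lemma}

\begin{proof}
As $S$ is onto, translating $F$ does not affect whether $G[\theta]$ is empty.
Define $D_k$ and $M$ as in the proof of Lemma~\ref{lem:glue}, and assume the assertion for $D_{k-1}$.
There are finitely many nonempty sets $G[\theta]$ with $F\subset[0,M+2k]$.
By weak mixing \cite{F67}, some $n_k>M+3k$ satisfies $G[\theta']\cap S^{-n_k}G[\theta'']\neq\emptyset$ for any two of them.
The decomposition $F=F'\cup(n_k+F'')$ from that proof then gives the assertion for $D_k$.
Put $D=\bigcup_kD_k$.
\end{proof}

\begin{proposition}\label{prop:wm}
Let $\bs\lambda$ be bounded, and suppose that $(\Omega_{\bs\lambda},B)$ is minimal, weakly mixing and not a single point.
Then $\HC(T)\not\subset\HC^{\bs\lambda}(T)$ for some bilateral weighted shift $T$ on $\ell^2(\Z)$.
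\end{proposition}

\begin{proof}
The zeroth coordinate takes two distinct values $\alpha_0,\alpha_1$ on $\Omega_{\bs\lambda}$.
Put $r=|\alpha_0-\alpha_1|/3$ and $G_j=\{\bs\nu\in\Omega_{\bs\lambda}\colon|\nu_0-\alpha_j|<r\}$, and take $D$ from Lemma~\ref{lem:indep}.
Let $K=\sup_n|\lambda_n|$, and choose $0<\eps<1/2$ with $4K\eps<r$.
A disc $\{t\colon|t/c-1|\leq\eps\}$ that contains a point of modulus at most $K$ has diameter less than $r$.
So for each $c\neq0$ there is $j$ such that $|\nu_0/c-1|>\eps$ on $G_j$.

It follows that, for every $D$-pattern $(c_i)_{i\in F}$, the open set
\[
\{\bs\nu\in\C^{\N_0}\colon|\nu_i/c_i-1|>\eps\text{ for all }i\in F\}
\]
meets $\Omega_{\bs\lambda}$.
By minimality, $B^n\bs\lambda$ visits it with bounded gaps, and hence at times $n$ with $\rho_D(n)$ arbitrarily large.
Thus the meeting property fails, and Proposition~\ref{prop:shift} applies.
\end{proof}

In particular, the Chacon sequence of \cite[Example 4.4]{LRY26} is not preserving.
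It does preserve the hypercyclic vectors of chaotic operators, by \cite[Theorem 4.3]{LRY26}.
So chaos cannot be replaced by weak mixing in that theorem.

\begin{example}\label{ex:conjugate}
Let $\bs\mu$ be the Chacon sequence written with the symbols $\pm1$, and put
\[
\lambda_{2n}=1,\qquad\lambda'_{2n}=\mu_n,\qquad\lambda_{2n+1}=\lambda'_{2n+1}=\mathrm i\mu_n.
\]
Both sequences are unimodular and uniformly recurrent, and each is the image of the other under a one-sided sliding block code.
So their $\omega$-limit systems are minimal and conjugate.
The sequence $\bs\lambda$ is preserving, by Proposition~\ref{prop:shkarin} for the group of order two.

The sequence $\bs\lambda'$ is not.
Take $D$ from Lemma~\ref{lem:indep} for the two one-letter cylinders of the Chacon system, and consider the thick set $D'=\{d\colon\lfloor d/2\rfloor,\lceil d/2\rceil\in D\}$.
For a $D'$-pattern $(c_j)_{j\in F}$, the integers $\lfloor j/2\rfloor$ are distinct and their positive differences lie in $D$.
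Hence any prescribed signs $\mu_{n+\lfloor j/2\rfloor}$, $j\in F$, occur for a set of $n$ with bounded gaps.
Choose them so that $\operatorname{Re}(\lambda'_{2n+j}/c_j)\leq0$ for all $j\in F$.
This shows that the meeting property fails for $D'$ and $\eps=1$.
\end{example}

We end by showing that no Borel condition on $\bs\lambda$ can answer Question~\ref{q:main}.
We use the classical fact that the trees on $\N$ without an infinite branch form a complete coanalytic set \cite[Theorem 27.1]{K95}.

\begin{theorem}\label{thm:coanalytic}
The preserving sequences form a complete coanalytic subset of $\{-1,1\}^{\N_0}$.
In particular, this set is not Borel.
\end{theorem}

\begin{proof}
Each $\xi_n$ is a locally constant function of $\bs n$.
So the pairs $(\bs\lambda,\bs n)$ for which $(\lambda_n\xi_n)_n$ is dense form a $G_\delta$ set, and the preserving sequences form a coanalytic set by Theorem~\ref{thm:A}.

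For completeness, list the nonempty finite sequences of positive integers as $s_1,s_2,\dotsc$, with lengths $|s_l|\leq l$.
For $s=s_l$ put
\[
m_s=4^l,\qquad J_s=\{n\colon|n-m_s|<|s|\},\qquad D_s=\bigcup_{t\preceq s}J_t,
\]
where $t\preceq s$ means that $t$ is a nonempty initial segment of $s$.
The intervals $J_s$ are disjoint, and the gaps between consecutive ones tend to infinity.
Fix sets $F_k\subset[0,k)$, $k\in\N$, among which every finite subset of $\N_0$ occurs infinitely often.
Put $E_s=m_s+F_{|s|}$ if all positive differences of $F_{|s|}$ lie in $D_s$, and $E_s=\emptyset$ otherwise.
Thus $E_s\subset J_s$.

Given a tree $\mathcal T$ on $\N$, let $E$ be the union of the $E_s$ over its nonempty nodes.
Put $\lambda_n=-1$ for $n\in E$, and $\lambda_n=1$ otherwise.
The map $\mathcal T\mapsto\bs\lambda$ is continuous.
We show that $\bs\lambda$ fails to be preserving exactly when $\mathcal T$ has an infinite branch.

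Suppose that $\mathcal T$ has an infinite branch, and let $D$ be the union of the $J_s$ along it.
This set is thick.
Given a $D$-pattern $(c_i)_{i\in F}$, put $F'=\{i\in F\colon\operatorname{Re}c_i>0\}$.
Infinitely many nodes $s$ of the branch satisfy $|s|>\max F$ and $E_s=m_s+F'$.
For these, $\operatorname{Re}(\lambda_{m_s+i}/c_i)\leq0$ for all $i\in F$, while $\rho_D(m_s)\geq|s|$.
So the meeting property fails, and $\bs\lambda$ is not preserving.

Conversely, suppose that the weighted orbit of some $x\in\HC(T)$ misses a nonempty open set $U$.
Then $N_T(x,U)\subset E$.
Fix $a\in N_T(x,U)$.
Since $T^ax$ is recurrent, we can choose $0=d_0<d_1<d_2<\dotsb$, growing as fast as we wish, with
\[
T^{a+d_j}x\in\bigcap_{0\leq i<j}T^{-d_i}U\qquad(j\geq1).
\]
Thus $a+d_i+d_j\in E$ for $0\leq i<j$.
For $j\geq1$, let $t_j\in\mathcal T$ be the node with $a+d_j\in E_{t_j}$.
We take $d_j$ so large that $t_j$ differs from the earlier nodes and $J_{t_j}$ is at distance more than $a+d_{j-1}$ from every other $J_s$.

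Let $1\leq i<j$.
Both $a+d_j$ and $a+d_i+d_j$ lie in $E_{t_j}$, so $d_i\in J_t$ for some $t\preceq t_j$.
As $d_i$ is within distance $a$ of $J_{t_i}$, we must have $t=t_i$.
Hence the distinct nodes $t_1\preceq t_2\preceq\dotsb$ determine an infinite branch of $\mathcal T$.
\end{proof}

\end{document}
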